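\documentclass[12pt]{article}

\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{marr}{Marr Conjecture}

\begin{document}

\title{The Marr Conjecture in Higher Dimensions:\\ Corners and Null Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Marr conjecture asserts that an image is determined, up to a constant factor, by the zeros of its Mexican hat wavelet transform. Allen and Kon proved it in one dimension. We prove it in every dimension $d\ge 2$ for bounded images on a rectangular or polytopal frame that have a nonzero value at one corner, with no assumption on sign, mean or interior regularity. We also prove it, without a frame, whenever the Laplace transform of the image has a simple zero away from the origin on a complex null line. Any infinite set of scales bounded away from zero suffices. The proofs reduce the problem to an ordinary differential equation along null lines.
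\end{abstract}

\section{Introduction}

\subsection{Background}

Let $G(x)=(2\pi)^{-d/2}e^{-|x|^2/2}$, let $M=\Delta G$ be the Ricker (Mexican hat) wavelet, and write $k_\sigma(x)=\sigma^{-d}k(x/\sigma)$ for $k=G,M$. The \emph{edges} of a real function $f$ on $\R^d$ at scale $\sigma$ are the points of
\[
Z_\sigma(f)=\{x\in\R^d: f*M_\sigma(x)=0\}.
\]
Marr and Hildreth \cite{MH,Marr} proposed these sets as the first representation of an image in vision. Whether they lose any information is the subject of the following conjecture, which we give in the form studied in \cite{AK}.

\begin{marr}
If $f$ and $g$ decay rapidly enough and $Z_{\sigma_j}(f)=Z_{\sigma_j}(g)$ along a sequence $\sigma_j\to\infty$, then $f$ and $g$ are proportional.
\end{marr}

Earlier work comes from three directions.
\begin{itemize}
\item In wavelet theory, Mallat \cite{Mallat} obtained good numerical reconstructions from zero crossings and some auxiliary data. Meyer \cite{Meyer} found non-proportional periodic functions with the same edges at all scales, so some decay is needed.
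\item In vision and signal processing, Yuille and Poggio \cite{YP} proved uniqueness for almost all signals under a polynomial model. Curtis, Shitz and Oppenheim \cite{CSO} and Sanz and Huang \cite{SH} proved it for band-limited images whose entire extension is irreducible. Hummel and Moniot \cite{HM} proved it when gradients along the edges are also given.
\item Using moment expansions, Allen and Kon \cite{AK} proved the conjecture for exponentially decaying functions on the line, and showed that algebraic decay is not enough.
\end{itemize}

In dimension $d\ge2$, which is the case of images, the theorem of \cite{AK} is conditional. It requires that no homogeneous derivative of $M$ vanish on the regular zero set of another. In the plane this condition fails, since
\[
\partial_1M=-x_1(|x|^2-4)\,G,\qquad
\Delta\partial_1\partial_2M=x_1x_2(|x|^2-4)(|x|^2-12)\,G .
\]
So the recursion of \cite{AK}, which finds the moments one order at a time, can break down. A different argument is needed for the following question.

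\begin{question}
Which images in two or more dimensions are determined by their edges?
\end{question}

\subsection{Results on unique determination}

Throughout, $d\ge2$ and images are real valued. We say that $g$ \emph{has the edges of} $f$ if
\[
Z_\sigma(f)\subset Z_\sigma(g)
\]
for all $\sigma$ in some set of scales with a limit point in $(0,\infty]$. Only this inclusion will be used.

An image usually comes in a frame, such as a rectangle. Let $P$ be a convex polytope with nonempty interior. We say that $f$ has the \emph{value} $b$ at a vertex $y_0$ of $P$ if
\[
\lim_{r\to0}\; r^{-d}\int_{P\cap B(y_0,r)}|f-b|=0 .
\]
Our main result is that one nonzero corner value is enough.

\begin{theorem}[Marr conjecture for framed images]
\label{frame}
Let $f,g\in L^d(\R^d)$ vanish outside $P$, and suppose that $f$ has a nonzero value at one vertex of $P$. If $g$ has the edges of $f$, then $g$ is a constant multiple of $f$.
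\end{theorem}

The class $L^d$ contains all bounded images on $P$, and in the plane it is the class of images of finite energy. Away from the corner $f$ is arbitrary. It may change sign, and any finite number of its moments may vanish. If all corner values are nonzero, the frame need not be known.

\begin{corollary}
\label{unknown}
Let $f,g\in L^d(\R^d)$. Suppose that each vanishes outside some convex polytope and has nonzero values at all vertices of that polytope. If $Z_\sigma(f)=Z_\sigma(g)$ for a set of scales with a limit point in $(0,\infty]$, then $f$ and $g$ are proportional.
\end{corollary}

Our second theorem needs no frame. For $0<\gamma\le\infty$, let $L^1_\gamma$ be the space of $f$ with $e^{\gamma'|x|}f\in L^1(\R^d)$ for all $\gamma'<\gamma$. Let
\[
\Theta=\{e+i\eta:\ e,\eta\in\R^d \text{ orthonormal}\},\qquad q(\xi)=\xi_1^2+\dots+\xi_d^2 .
\]
The complex lines $\C\theta$, $\theta\in\Theta$, are the \emph{null lines}. Their union is the cone $\{q=0\}\subset\C^d$. We write
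\[
Lf(\xi)=\int e^{\xi\cdot y}f(y)\,dy,\qquad f_\theta(\lambda)=Lf(\lambda\theta)\quad(|\lambda|<\gamma)
\]
for the Laplace transform and its restriction to a null line. In the plane, $f_\theta$ generates the complex moments $\int (y_1\pm iy_2)^nf$. The functions $(\theta\cdot y)^n$ span the harmonic polynomials, so some $f_\theta$ is nonzero exactly when $f$ has a nonzero \emph{harmonic moment}, that is, a nonzero integral against a harmonic polynomial.

\begin{theorem}
\label{power}
Let $f,g\in L^1_\gamma$. Suppose that $g$ has the edges of $f$ but is not a constant multiple of $f$. Then there is a prime $p$ such that, whenever $f_\theta\not\equiv0$, every zero of $f_\theta$ in $0<|\lambda|<\gamma$ has multiplicity divisible by $p$.
\end{theorem}

Thus a single simple zero $\lambda\neq0$ on a single null line guarantees uniqueness. Call a compactly supported $f\in L^1$ \emph{determined} if every $g\in L^1_\infty$ that has its edges is a multiple of it. This allows all compactly supported $g\in L^1$.

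\begin{corollary}
\label{four}
\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{enumerate}
\item Let $f\in L^1$ be any compactly supported image and $Q$ any rectangular box, for instance one pixel. Then $f+t\chi_Q$ is determined for all but at most four real numbers $t$.
\item Let $f_1,f_2\in L^1$ be supported in balls $B(y_1,r_1)$, $B(y_2,r_2)$ with $|y_1-y_2|>2\pi(r_1+r_2)$. If each has a nonzero harmonic moment, then $f_1+f_2$ is determined.
\end{enumerate}
\end{corollary}

We do not prove the conjecture for every compactly supported function. A radial image on a disc, for example, has no corner, and its functions $f_\theta$ are constant. The Laplacian of a smooth compactly supported function is also not covered.

\subsection{Results on moment expansions}

Both theorems rest on the following necessary condition for two images to share their edges.

\begin{theorem}
\label{nullode}
Let $f,g\in L^1_\gamma$, where $f$ has a nonzero harmonic moment and $g$ has the edges of $f$. There is a real $c$ for which $w=g-cf$ has no nonzero harmonic moment. If $w\ne0$, there is an integer $m\ge2$ such that, for a dense set of $\theta\in\Theta$, the functions
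\[
\phi(\lambda)=\lambda^{d/2}f_\theta(\lambda),\qquad
\psi(\lambda)=\lambda^{d/2}\int(\bar\theta\cdot y)^{m-1}e^{\lambda\theta\cdot y}\,w(y)\,dy
\]
are not identically zero and satisfy
\begin{equation}
\label{ode}
\sum_{j=0}^m(-1)^j\binom mj\Big(\frac{\phi'}{\phi}\Big)^{m-j}\psi^{(j)}=0
\qquad(0<|\lambda|<\gamma).
\end{equation}
\end{theorem}

At $\lambda=0$, equation \eqref{ode} gives a condition on the leading moments, of the kind considered in \cite{AK}. We use it at its other singular points. At a zero of $\phi$ it forces a congruence, which gives Theorem \ref{power}. At $\lambda=\infty$ it forces $w$ to be too singular at the corner, which gives Theorem \ref{frame}.

Several ingredients have precedents. The division argument of Section \ref{moment} adapts to the heat equation the one used for harmonic functions by Logunov and Malinnikova \cite{LM}, which builds on \cite{BC,Murdoch}. Testing a corner against the exponentials $e^{\lambda\theta\cdot y}$ is the method of corner scattering \cite{BPS,BP}. The arithmetic of Hermite and Laguerre polynomials was applied to inverse nodal problems in \cite{AK} and, for Wigner functions, in \cite{ACDP}.

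\subsection{Results on the geometry of heat equation nodes}

In one dimension, a bounded sequence of scales can be handled by following individual edge contours \cite{AK}. In higher dimensions edges can split and merge, and we use the following statement instead.

\begin{theorem}
\label{forward}
Let $u=u_0*G_{\sqrt t}$ and $v=v_0*G_{\sqrt t}$ be the solutions of $u_t=\frac12\Delta u$ with initial data $u_0,v_0\in L^1(\R^d)$. Suppose that $v(\cdot,t)$ vanishes at the zeros of $u(\cdot,t)$ for a set of times with a limit point $t_*\in(0,\infty)$. Then the same holds for every $t>t_*$.
\end{theorem}

The set $Z_{\sqrt t}(f)$ is the zero set of the solution $\Delta(f*G_{\sqrt t})$, which is integrable at every positive time. Restarting it at a time before $t_*$, we see that if $g$ has the edges of $f$, then $Z_{\sigma_j}(f)\subset Z_{\sigma_j}(g)$ along a sequence $\sigma_j\to\infty$. We assume this in Sections \ref{moment}--\ref{unique}. Theorem \ref{forward} is proved in Section \ref{bounded}, using only Lemma \ref{hermite}(a) from the earlier sections.

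\section{Moment Expansion}
\label{moment}

We first collect the moment expansion of $f*M_\sigma$ into one power series. We then show that an inclusion of edges makes one such series divisible by the other.

\subsection{The generating function}

For $f\in L^1_\gamma$ put
\[
U_f(\xi,s)=\int f(y)\,\Delta_y\big(e^{\xi\cdot y-s|y|^2/2}\big)\,dy .
\]
This function is smooth for real $|\xi|<\gamma$ and $s\ge0$, up to $s=0$. Since $M_\sigma=\sigma^2\Delta G_\sigma$, we have
\begin{equation}
\label{appell}
f*M_\sigma(x)=\sigma^2\,G_\sigma(x)\,U_f(x/\sigma^2,1/\sigma^2).
\end{equation}
Moreover $\partial_sU_f=-\frac12\Delta_\xi U_f$ and $U_f(\xi,0)=q(\xi)Lf(\xi)$. The Taylor series of $U_f$ at the origin is therefore
\begin{equation}
\label{taylor}
\widehat U_f=e^{-s\Delta/2}(q\,Lf)\in\R[[\xi,s]],
\end{equation}
where $Lf$ stands for its Taylor series. If $f\neq0$ this series is nonzero, because $Lf$ is analytic and determines $f$.

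Give each $\xi_i$ weight $1$ and $s$ weight $2$. If $\Phi$ is smooth near the origin in $s\ge0$, and the part of lowest weight in its Taylor series is $\Phi_N\ne0$, of weight $N$, then
\begin{equation}
\label{blowup}
\epsilon^{-N}\Phi(\epsilon x,\epsilon^2)\longrightarrow\Phi_N(x,1)\qquad(\epsilon\to0^+)
\end{equation}
locally uniformly in $x$. For $\Phi=U_f$ and $\epsilon=1/\sigma$ this is the leading term of the moment expansion of \cite{AK}.

\subsection{Division of moment expansions}

As in \cite{AK}, a zero of a function is \emph{regular} if the function takes both signs in each of its neighborhoods. We use the following fact \cite[Theorem 4.5.1]{BCR}: if an irreducible real polynomial takes both signs, then it divides every polynomial that vanishes on its real zeros.

\begin{lemma}
\label{hermite}
Let $p\ne0$ be a real homogeneous polynomial of degree $n$, let $H=e^{-s\Delta/2}p$, and let $h=H(\cdot,1)$.
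\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{enumerate}
\item Every nonconstant real factor of $h$ takes both signs.
\item Let $\Phi(\xi,s)$ be a real polynomial, homogeneous of weight $N$. If $\Phi(\cdot,1)$ vanishes at the regular zeros of $h$, then $H$ divides $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $e^{-\Delta/2}$ sends $x^\alpha$ to the product of Hermite polynomials of degrees $\alpha_1,\dots,\alpha_d$. Hence $h$ is orthogonal, with respect to $G\,dx$, to all polynomials of degree less than $n$. If $h=ab$ with $a$ nonconstant, then $0=\int hb\,G=\int ab^2G$, so $a$ takes both signs.

(b) By (a), $h$ has no repeated factor. Write $h=ab$ with $a$ irreducible, and choose $i$ with $\partial_ia\not\equiv0$. A real zero of $a$ at which $b\,\partial_ia\ne0$ is a regular zero of $h$. So $\Phi(\cdot,1)\,b\,\partial_ia$ vanishes on all real zeros of $a$ and is divisible by $a$. As $a$ divides neither $b$ nor $\partial_ia$, it divides $\Phi(\cdot,1)$.

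Thus $\Phi(\cdot,1)=rh$ for a polynomial $r$. Since $h$ has degree exactly $n$, the polynomial $r$ has degree at most $N-n$, and it has parity $(-1)^{N-n}$. So $r=Q(\cdot,1)$ for a polynomial $Q$ homogeneous of weight $N-n$, and $\Phi=QH$.
\end{proof}

\begin{lemma}
\label{division}
Let $f,g\in L^1_\gamma$, $f\ne0$, and let $g$ have the edges of $f$. Then $\widehat U_g=R\,\widehat U_f$ for some $R\in\R[[\xi,s]]$.
\end{lemma}

\begin{proof}
The part of lowest weight in $\widehat U_f$ is $H=e^{-s\Delta/2}p$, where $p$ is the lowest homogeneous part of $q\,Lf$. Put $\epsilon_j=1/\sigma_j$. Let $\Phi$ be any smooth function that vanishes at the zeros of $U_f$ on each plane $s=\epsilon_j^2$. By \eqref{appell}, $U_g$ is such a function.

Suppose the Taylor series of $\Phi$ is nonzero, with lowest part $\Phi_N$. By \eqref{blowup} and the intermediate value theorem, each regular zero $x$ of $H(\cdot,1)$ is a limit of points $x_j$ with $U_f(\epsilon_jx_j,\epsilon_j^2)=0$. Then $\Phi(\epsilon_jx_j,\epsilon_j^2)=0$, and \eqref{blowup} gives $\Phi_N(x,1)=0$. By Lemma \ref{hermite}(b), $\Phi_N=QH$ for a polynomial $Q$.

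The function $\Phi-QU_f$ has the same vanishing property, and its Taylor series has no terms of weight at most $N$. Starting from $\Phi=U_g$ and repeating this step, we obtain polynomials $Q$ of increasing weight. Their sum is $R$.
\end{proof}

\section{Restriction to Null Lines}

Here we prove Theorem \ref{nullode}. We need to know that most null lines detect a given series, and to compute \eqref{taylor} near one null line.

\begin{lemma}
\label{dense}
If $\Psi\in\R[[\xi]]$ is not divisible by $q$, then $\Psi(\lambda\theta)\ne0$ in $\C[[\lambda]]$ for all $\theta$ in a dense open subset of $\Theta$.
\end{lemma}

\begin{proof}
Some homogeneous part $p$ of $\Psi$ is not divisible by $q$. Suppose $p$ vanishes on a nonempty open subset of $\Theta$. Then it vanishes on a nonempty open subset of the cone $\{q=0\}$. For $d\ge3$ the cone is irreducible. For $d=2$ it consists of two conjugate lines, and $p$ is real. In both cases $p$ vanishes on the whole cone, so $q$ divides $p$, a contradiction.
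\end{proof}

Fix $\theta\in\Theta$ and substitute
\begin{equation}
\label{subst}
\xi=\lambda\theta+\tfrac12\mu\bar\theta,\qquad\text{so that}\qquad q(\xi)=2\lambda\mu .
\end{equation}
This is a ring homomorphism from $\R[[\xi,s]]$ to $\C[[\lambda]][[\mu,s]]$. We grade the latter ring by the ordinary total degree in $(\mu,s)$.

\begin{lemma}
\label{leading}
Let $m\ge1$ and $\Psi\in\R[[\xi]]$, and put $\omega(\lambda)=\lambda^{d/2+m-1}\Psi(\lambda\theta)$. After the substitution \eqref{subst}, the series $e^{-s\Delta/2}(q^m\Psi)$ has no terms of degree less than $m$, and its part of degree $m$ is
\begin{equation}
\label{form}
2^m\lambda^{1-d/2}\sum_{j=0}^m\binom mj(-s)^j\mu^{m-j}\,\omega^{(j)}(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\xi\cdot\nabla+d/2$. For any series $\Phi$ and $l\ge1$,
\[
\Delta(q^l\Phi)=4l\,q^{l-1}(T+l-1)\Phi+q^l\Delta\Phi .
\]
Put $\Psi_0=\Psi$ and $\Psi_{j+1}=(T+m-1-j)\Psi_j$. By induction,
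\[
\Delta^j(q^m\Psi)\equiv 4^j\frac{m!}{(m-j)!}\,q^{m-j}\Psi_j \pmod{q^{m-j+1}},\qquad 0\le j\le m .
\]
So there are no terms of degree less than $m$, and the part of degree $m$ is
\[
\sum_{j=0}^m\binom mj(-2s)^j(2\lambda\mu)^{m-j}\,\Psi_j(\lambda\theta).
\]
On the null line $T$ acts as $\lambda\partial_\lambda+d/2$. Hence $\lambda^{d/2+m-1}\Psi_j(\lambda\theta)=\lambda^j\omega^{(j)}$, which gives \eqref{form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nullode}]
Take $R$ from Lemma \ref{division}, and set $c=R(0,0)$ and $w=g-cf$. Then
\begin{equation}
\label{quotient}
\widehat U_w=(R-c)\,\widehat U_f .
\end{equation}
Assume $w\ne0$, and write $Lw=q^{m-1}\Psi$ with $m\ge1$ and $\Psi$ not divisible by $q$. The series $Lf$ is not divisible by $q$ either, since some $f_\theta$ is nonzero. By Lemma \ref{dense}, both $f_\theta(\lambda)$ and $\Psi(\lambda\theta)$ are nonzero for a dense set of $\theta$. Fix such a $\theta$.

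Substitute \eqref{subst} in $Lw=q^{m-1}\Psi$ and differentiate $m-1$ times in $\mu$ at $\mu=0$. This gives
\[
\psi(\lambda)=4^{m-1}(m-1)!\;\lambda^{d/2+m-1}\Psi(\lambda\theta).
\]
By Lemma \ref{leading}, the part of lowest degree in $\widehat U_w$ is \eqref{form}, with $\omega$ a nonzero constant multiple of $\psi$. The same lemma with $m=1$ shows that the part of lowest degree in $\widehat U_f$ is
\[
2\lambda^{1-d/2}(\mu\phi-s\phi').
\]
The ring $\C[[\lambda]][\mu,s]$ has no zero divisors, so lowest parts multiply. By \eqref{quotient}, the form \eqref{form} therefore vanishes when $s=1$ and $\mu=\phi'/\phi$. This is \eqref{ode} as a formal identity. After clearing denominators and a power of $\lambda$, it is an identity between power series converging in $|\lambda|<\gamma$, so it holds there.

It remains to exclude $m=1$. In that case \eqref{ode} says that $\psi/\phi$ is constant. Setting $s=0$ in \eqref{quotient} gives $Lw=(R(\xi,0)-c)Lf$, so $\psi/\phi=R(\lambda\theta,0)-c$, which vanishes at $\lambda=0$. Thus $\psi=0$, contrary to the choice of $\theta$. Hence $m\ge2$. In particular $q$ divides $Lw$, so all harmonic moments of $w$ vanish.
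\end{proof}

\section{Proof of Unique Determination}
\label{unique}

\subsection{Images with a corner}

We prove Theorem \ref{frame} in a more general form, which allows curved cones and images that vanish at the corner. Let $C\subset\R^d$ be a closed convex cone with vertex $0$ that contains no line. Call $\theta=e+i\eta\in\Theta$ \emph{outward} for $C$ if $e\cdot y<0$ for all $y\in C\setminus\{0\}$. The outward directions form a nonempty open set. Write $B_r=B(0,r)$.

\begin{theorem}
\label{corner}
Let $f,g\in L^1_\gamma$ vanish outside $C$. Let $h$ be locally integrable, homogeneous of degree $\nu>-d/2$ and zero outside $C$, with $Lh(\theta)\ne0$ for some outward $\theta$. Suppose that, as $r\to0$,
\[
\int_{B_r}|f-h|=o(r^{d+\nu}),\qquad \int_{B_r}|g|=O(r^{d+\nu-1}).
\]
If $g$ has the edges of $f$, then $g$ is a constant multiple of $f$.
\end{theorem}

The main step is that, when $\phi$ decays like a power, every nonzero solution of \eqref{ode} is larger than $\phi$ at infinity.

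\begin{lemma}
\label{growth}
Let $m\ge2$ and $a>0$. Let $\phi$ and $\psi$ be holomorphic in a sector $|\arg\lambda|<\delta$ and satisfy \eqref{ode}. Suppose that, as $\lambda\to\infty$ in the sector, $\lambda^a\phi$ has a nonzero limit and $\lambda^a\psi$ is bounded. Then $\psi\equiv0$.
\end{lemma}

\begin{proof}
Put $\beta=\phi'/\phi$. Cauchy's estimates, applied to $\log(\lambda^a\phi)$ and to $\psi$, show that as $\lambda\to+\infty$ on the real axis,
\begin{equation}
\label{cauchy}
\lambda\beta\to-a,\qquad\lambda^2\beta'\to a,\qquad\psi^{(i)}=O(\lambda^{-a-i}).
\end{equation}
For $0\le j\le m$ define
\[
\psi_j=(x-\partial_\lambda)^j\psi\,\big|_{x=\beta(\lambda)}=\sum_{i=0}^j(-1)^i\binom ji\beta^{j-i}\psi^{(i)} .
\]
Equation \eqref{ode} says that $\psi_m=0$, and the chain rule gives
\[
\psi_j'=j\beta'\psi_{j-1}+\beta\psi_j-\psi_{j+1}\qquad(0\le j<m).
\]
Now set
\[
t=\log\lambda,\qquad v_j=\frac{\lambda^j\psi_j}{\sqrt{j!\,a^j}\;\phi},\qquad v=(v_0,\dots,v_{m-1}).
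\]
By \eqref{cauchy}, $v$ is bounded as $t\to\infty$. With $v_{-1}=v_m=0$, it satisfies
\[
\frac{dv_j}{dt}=jv_j+\frac{\lambda^2\beta'}{a}\sqrt{ja}\;v_{j-1}-\sqrt{(j+1)a}\;v_{j+1}.
\]
Thus $dv/dt=(K+o(1))v$, where $K$ is the sum of $\operatorname{diag}(0,1,\dots,m-1)$ and a real skew-symmetric matrix.

Every eigenvalue of $K$ has positive real part. Indeed, for a unit eigenvector $z$ this real part is $\sum_j j|z_j|^2$. It can vanish only if $z$ is a multiple of $(1,0,\dots,0)$. Since $m\ge2$, the matrix $K$ sends that vector to $(0,\sqrt a,0,\dots,0)$, so it is not an eigenvector.

The matrix $N=\int_0^\infty e^{-\tau K^*}e^{-\tau K}\,d\tau$ is therefore well defined and positive definite, and $K^*N+NK=I$. For some $\epsilon>0$ and all large $t$,
\[
\frac{d}{dt}\langle Nv,v\rangle\ge\tfrac12|v|^2\ge\epsilon\langle Nv,v\rangle .
\]
As $v$ is bounded, it must vanish for all large $t$. Since $v_0=\psi/\phi$, we get $\psi\equiv0$.
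\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}]
Let $\theta$ be any outward direction with $Lh(\theta)\ne0$. There is $\delta>0$ such that
\[
\Re(\lambda\theta\cdot y)\le-2\delta|\lambda||y|\qquad(y\in C,\ |\arg\lambda|<\delta).
\]
Let $k$ vanish outside $C$ and satisfy $\int_{B_r}|k|=O(r^\alpha)$ uniformly for $r>0$, with $\alpha>0$. Then for $j\ge0$, as $\lambda\to\infty$ in this sector,
\begin{align}
\nonumber
\int|y|^j\,|e^{\lambda\theta\cdot y}k|\,dy
&\le c_j|\lambda|^{-j}\int e^{-\delta|\lambda||y|}|k|\,dy\\
\label{abel}
&=c_j|\lambda|^{-j}\int_0^\infty e^{-\rho}\Big(\int_{B_{\rho/(\delta|\lambda|)}}|k|\Big)d\rho
=O(|\lambda|^{-j-\alpha}).
\end{align}
If also $\int_{B_r}|k|=o(r^\alpha)$ as $r\to0$, dominated convergence improves $O$ to $o$.

The function $f_\theta$ continues analytically from its disc to the sector. Apply \eqref{abel} to $k=f-h$, and use $Lh(\lambda\theta)=\lambda^{-d-\nu}Lh(\theta)$. With $a=d/2+\nu>0$ we obtain
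\[
\phi(\lambda)=\lambda^{d/2}f_\theta(\lambda)=\lambda^{-a}\big(Lh(\theta)+o(1)\big).
\]
In particular $f$ has a nonzero harmonic moment, and Theorem \ref{nullode} applies.

Suppose $w=g-cf\ne0$. The outward $\theta$ with $Lh(\theta)\ne0$ form a nonempty open set, so we may take $\theta$ in the dense set of Theorem \ref{nullode}. The function $\psi$ and equation \eqref{ode} also continue to the sector. Apply \eqref{abel} with $k=w$, $j=m-1$ and $\alpha=d+\nu-1>0$. Since $m\ge2$,
\[
\psi(\lambda)=O(|\lambda|^{-a-m+2})=O(|\lambda|^{-a}).
\]
Lemma \ref{growth} gives $\psi\equiv0$, a contradiction.
\end{proof}

If $C$ is an orthant and $h$ is a monomial $y^\alpha$ on $C$, then $Lh(\theta)$ is a nonzero multiple of $\prod_j\theta_j^{-\alpha_j-1}$, so the hypothesis on $h$ holds. For constant $h$ it holds on every convex cone.

\begin{lemma}
\label{cones}
If $C'\subset C$ is a closed convex cone with nonempty interior, then $L\chi_{C'}(\theta)\ne0$ for some $\theta$ that is outward for $C$.
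\end{lemma}

\begin{proof}
Let $e$ be a unit vector with $e\cdot y<0$ on $C\setminus\{0\}$, and let $\Sigma$ be the unit sphere of $e^\perp$ (two points if $d=2$). For $\tau>0$ and $y'\in e^\perp$, the Fourier formula for the Poisson kernel reads, in polar coordinates,
\[
\int_\Sigma\int_0^\infty e^{-r\tau+ir\eta\cdot y'}r^{d-2}\,dr\,d\eta=c_d\,\frac{\tau}{(\tau^2+|y'|^2)^{d/2}},\qquad c_d>0 .
\]
Apply $-\partial_\tau$ and evaluate at a unit vector $\omega=-\tau e+y'\in C'$. The right side becomes $c_d(d(e\cdot\omega)^2-1)$. Integrating over $\omega$ gives
\[
\int_\Sigma L\chi_{C'}(e+i\eta)\,d\eta=c_d\int_{C'\cap S^{d-1}}\big(d(e\cdot\omega)^2-1\big)\,d\omega=c_d'\int_{C'}\partial_e^2G\,dy ,
\]
with $c_d'>0$. The last equality follows from $\partial_e^2G=((e\cdot y)^2-1)G$ in polar coordinates.

The last integral is a quadratic form in $e$, and the allowed vectors $e$ form an open subset of the sphere. So it suffices to show that this form is nonzero. Take a unit vector $e'$ in the interior of $C'$. For each $z\perp e'$, the line $z+\R e'$ meets $C'$ in a half-line, whose endpoint we call $y(z)$. Then
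\[
\int_{C'}\partial_{e'}\partial_eG\,dy=\int_{z\perp e'}\big(e\cdot y(z)\big)\,G(y(z))\,dz<0 .
\]
The associated bilinear form is thus nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frame} and Corollary \ref{unknown}]
For the theorem, move the vertex to the origin, and let $C=C'$ be the tangent cone of $P$ there. Put $h=b\chi_{C'}$ and $\nu=0$, where $b\ne0$ is the value of $f$ at the vertex. H\"older's inequality gives $\int_{B_r}|g|=O(r^{d-1})$. Lemma \ref{cones} and Theorem \ref{corner} now apply.

For the corollary, take a vertex of the convex hull of the two polytopes. It is a vertex of one of them, say that of $f$. Argue in the same way, with $C$ the tangent cone of the hull and $C'$ that of the polytope of $f$.
\end{proof}

\subsection{Simple zeros on null lines}

\begin{proof}[Proof of Theorem \ref{power}]
We may assume that some $f_\theta$ is nonzero. Take $m\ge2$ from Theorem \ref{nullode}, and let $p$ be a prime factor of $m$.

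First let $\theta$ belong to the dense set of that theorem. Let $\lambda_0\ne0$ be a zero of $f_\theta$ of multiplicity $\kappa$, and let $\psi$ vanish there to order $n\ge0$. The coefficient of $(\lambda-\lambda_0)^{n-m}$ in \eqref{ode} must vanish, so
\[
\sum_{j=0}^m(-1)^j\binom mj\kappa^{m-j}\,n(n-1)\cdots(n-j+1)=0 .
\]
For $j\ge1$ the integer
\[
\binom mj n(n-1)\cdots(n-j+1)=\binom nj m(m-1)\cdots(m-j+1)
\]
is divisible by $m$. Hence $m$ divides $\kappa^m$, and $p$ divides $\kappa$.

For any other $\theta$ with $f_\theta\not\equiv0$, approximate $\theta$ by elements $\theta'$ of the dense set. By Hurwitz's theorem, the multiplicity of a zero of $f_\theta$ is a sum of multiplicities of nearby zeros of $f_{\theta'}$. It is therefore divisible by $p$.
\end{proof}

For Corollary \ref{four} we use two facts from Nevanlinna theory \cite[Chapter 2]{Hayman}. First, for a transcendental meromorphic function $\rho$ there are at most four values $b$ such that all but finitely many roots of $\rho=b$ are multiple. Second, for an entire function $F\not\equiv0$ of finite order, the mean of $\log^+|F'/F|$ on $|\lambda|=r$ is $O(\log r)$.

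\begin{proof}[Proof of Corollary \ref{four}]
In each case it suffices to find a simple zero $\lambda\ne0$ on a null line.

(a) Choose coordinates with $Q=\prod_j[-a_j,a_j]$, and take $\theta=(1,i,0,\dots,0)$. Then $k=(\chi_Q)_\theta$ is a nonzero multiple of
\[
\lambda^{-2}\sinh(a_1\lambda)\sin(a_2\lambda).
\]
It has infinitely many zeros, all simple and different from $0$. If $f_\theta$ vanishes at one of them, then $f_\theta+tk$ has a simple zero there for all but at most one $t$.

Otherwise $\rho=f_\theta/k$ has infinitely many poles and is transcendental. The zeros of $f_\theta+tk$ are then the roots of $\rho=-t$, with the same multiplicities. Infinitely many of them are simple, except for at most four values of $t$.

(b) By Lemma \ref{dense}, we can choose $\theta$ so that $F_i=(f_i)_\theta\not\equiv0$ for $i=1,2$ and
\[
\ell=|\theta\cdot(y_1-y_2)|>2\pi(r_1+r_2).
\]
For an entire function $\Phi\not\equiv0$, let $[\Phi]$ be the mean of $\log|\Phi|$ on $|\lambda|=r$. It is bounded below as $r\to\infty$. We have
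\begin{equation}
\label{types}
|F_i|+|F_i'|\le \mathrm{const}\cdot\exp\big(\Re(\lambda\theta\cdot y_i)+r_i|\lambda|\big),
\end{equation}
and the mean of $\min_i\Re(\lambda\theta\cdot y_i)$ on the circle is $-\ell r/\pi$. If $F_1$ were a multiple of $F_2$, it would obey both bounds \eqref{types}, and $[F_1]$ would tend to $-\infty$. So $W=F_1F_2'-F_1'F_2$ and $F=F_1+F_2$ are not identically zero.

From $W=FF_2'-F'F_2=F_1F'-F_1'F$ we get
\[
|W|\le|F|\,\max(1,|F'/F|)\,\min_i\big(|F_i|+|F_i'|\big),
\]
and hence
\[
[W]\le[F]+(r_1+r_2-\ell/\pi)\,r+O(\log r).
\]
Suppose $F$ has no simple zero $\lambda\ne0$. At a zero of $F$ of order $\kappa\ge2$, the function $W$ vanishes to order at least $\kappa-1\ge\kappa/2$. So $\lambda W^2/F$ is entire, and $[F]\le2[W]+O(\log r)$. Also $[W]\le(r_1+r_2)r+O(1)$ by \eqref{types}. Together these three inequalities give $\ell\le2\pi(r_1+r_2)$, a contradiction.
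\end{proof}

\section{Reconstruction From Bounded Sequences of Scales}
\label{bounded}

It remains to prove Theorem \ref{forward}. We isolate the factor of $u$ that is not shared with $v$, and use the maximum principle to show that it has no real zeros after time $t_*$.

\begin{lemma}
\label{positive}
Let $u\not\equiv0$ be a real-analytic solution of $u_t=\frac12\Delta u$ near $(x_0,t_0)$. If $u=AD$ with $A,D$ real-analytic and $A\ge0$ near this point, then $A(x_0,t_0)\ne0$.
\end{lemma}

\begin{proof}
Use the coordinates $\xi=x-x_0$ and $s=t_0-t$, weighted as in Section \ref{moment}. The part of lowest weight in $u$ is $H=e^{-s\Delta/2}p$ for a homogeneous polynomial $p\ne0$. It is the product of the lowest parts $A_0$ and $D_0$ of $A$ and $D$. By \eqref{blowup}, $A_0(\cdot,1)\ge0$, so this polynomial is constant by Lemma \ref{hermite}(a). Thus $A_0$ is a multiple of a power of $s$. Since $H(\cdot,0)=p\ne0$, the exponent is zero.
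\end{proof}

For a holomorphic function $A$, write $A^*(\zeta)=\overline{A(\bar\zeta)}$. Lemma \ref{positive} implies that the holomorphic germ of $u$ at a real point has no repeated irreducible factor. For if $k^2$ divides $u$, with $k$ irreducible, then so does $kk^*$, which is nonnegative at real points and vanishes at the given one.

We also use the solution of the Poincar\'e problem on a convex domain $\Omega\subset\C^n$: every nonzero meromorphic function on $\Omega$ is a quotient of two holomorphic functions whose germs are coprime at every point (see \cite{Hormander}).

\begin{proof}[Proof of Theorem \ref{forward}]
If $v\equiv0$ there is nothing to prove, and if $u\equiv0$ the hypothesis forces $v\equiv0$. So assume both are nonzero. They extend holomorphically to $\Omega=\C^d\times\{\Re t>0\}$. Write $v/u=B/A$ with $A,B$ holomorphic and coprime at every point. Then
\[
u=AD,\qquad v=BD
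\]
with $D$ holomorphic.

We may take $A$, and hence $B$ and $D$, to be real at real points. Indeed, $B^*/A^*$ is another coprime representation, so $A^*=e^kA$ with $k$ holomorphic. Then $e^{k+k^*}=1$, and $k+k^*$ is real at real points, so $k+k^*=0$. Replace $A$ by $e^{k/2}A$ and $B$ by $e^{k/2}B$.

\paragraph*{Step 1: $A(\cdot,t_*)$ does not change sign on $\R^d$.}
At a real point $u$ has no repeated factor, so $A$ is coprime to $D$, and therefore to $v$. Hence the analytic set $X=\{A=v=0\}$ has complex dimension at most $d-1$ at each of its real points.

Suppose $A(\cdot,t_*)$ takes both signs in a ball of $\R^d$. Let $t_j\to t_*$ be distinct times from the hypothesis. For large $j$, the real zeros of $A(\cdot,t_j)$ separate the ball. They are zeros of $u$, hence of $v$, so they lie in $X$. The real points of an analytic subset of $\C^d$ of dimension at most $d-2$ cannot separate a ball. So $X\cap\{t=t_j\}$ has dimension $d-1$ at some real point of the ball, and an irreducible component of $X$ through this point lies in $\{t=t_j\}$. Infinitely many components of $X$ then meet one compact subset of $\Omega$, which is impossible.

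We may therefore assume that $A(\cdot,t_*)\ge0$.

\paragraph*{Step 2: $A\ge0$ for all $t\ge t_*$.}
Fix $t_1>t_*$, and let $O$ be the set of points of $\R^d\times[t_*,t_1]$ at which $A<0$. It does not meet $t=t_*$, and $u=0$ on its relative boundary. Also $u\to0$ as $|x|\to\infty$, uniformly in this slab.

Let $\epsilon>0$. If one of the functions $\pm u-\epsilon(t-t_*)$ were positive somewhere in $O$, it would attain a positive maximum over $O$ at a point of $O$. There $\partial_t-\frac12\Delta$ applied to it would be nonnegative, whereas it equals $-\epsilon$. Letting $\epsilon\to0$ shows that $u=0$ on $O$. Since $u$ is analytic and nonzero, $O$ is empty.

\paragraph*{Step 3: conclusion.}
By Step 2 and Lemma \ref{positive}, $A$ has no real zeros with $t>t_*$. At such times $v=(B/A)u$ vanishes wherever $u$ does.
\end{proof}

\section{Uniqueness of Heat Equation Solutions}

Let $F=f*G_{\sqrt t}$ be the temperature with initial value $f$. Since $F_t=\frac12\Delta F$, the set $Z_{\sqrt t}(f)$ consists of the points where the temperature is momentarily stationary. Under the hypotheses of Theorem \ref{frame} or Corollary \ref{four}, these sets determine $f$ up to a factor once they are known at infinitely many times bounded away from zero. Equivalently, the solution with initial value $\Delta f$ is determined by its nodes among solutions of the same form. For these data this extends the one-dimensional nodal uniqueness theorem of \cite{AK} to all dimensions.

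As in one dimension, some restriction on the form of the initial value is needed. If $k\ge0$ is nonzero, compactly supported and even in $x_1$, then the solution with initial value $x_1k$ has nodal set $\{x_1=0\}$ at all times, whatever $k$ is. The Laplace transform of $x_1k$ does not vanish on the cone $\{q=0\}$. It is this vanishing, supplied by the Laplacian in the wavelet, that produces equation \eqref{ode}.

\begin{thebibliography}{99}

\bibitem{ACDP} L.~D. Abreu, U.~Chabaud, N.~C. Dias and J.~N. Prata. Inverse problems for the zeros of the Wigner function. arXiv:2504.20324.

\bibitem{AK} B.~Allen and M.~Kon. The Marr conjecture and uniqueness of wavelet transforms. arXiv:1401.0542.

\bibitem{BPS} E.~Bl{\aa}sten, L.~P\"aiv\"arinta and J.~Sylvester. Corners always scatter. \emph{Comm. Math. Phys.} 331 (2014), 725--753.

\bibitem{BP} E.~Bl{\aa}sten and V.~Pohjola. Cones with convoluted geometry that always scatter or radiate. arXiv:2110.06044.

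\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BC} M.~Brelot and G.~Choquet. Polyn\^omes harmoniques et polyharmoniques. In \emph{Second colloque sur les \'equations aux d\'eriv\'ees partielles} (Brussels, 1954), 45--66.

\bibitem{CSO} S.~R. Curtis, S.~Shitz and A.~V. Oppenheim. Reconstruction of nonperiodic two-dimensional signals from zero crossings. \emph{IEEE Trans. Acoust. Speech Signal Process.} 35 (1987), 890--893.

\bibitem{Hayman} W.~K. Hayman. \emph{Meromorphic Functions}. Clarendon Press, 1964.

\bibitem{Hormander} L.~H\"ormander. \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed. North-Holland, 1990.

\bibitem{HM} R.~Hummel and R.~Moniot. Reconstructions from zero crossings in scale space. \emph{IEEE Trans. Acoust. Speech Signal Process.} 37 (1989), 2111--2130.

\bibitem{LM} A.~Logunov and E.~Malinnikova. On ratios of harmonic functions. \emph{Adv. Math.} 274 (2015), 241--262.

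\bibitem{Mallat} S.~Mallat. Zero-crossings of a wavelet transform. \emph{IEEE Trans. Inform. Theory} 37 (1991), 1019--1033.

\bibitem{Marr} D.~Marr. \emph{Vision}. W.~H. Freeman, 1982.

\bibitem{MH} D.~Marr and E.~Hildreth. Theory of edge detection. \emph{Proc. Roy. Soc. London B} 207 (1980), 187--217.

\bibitem{Meyer} Y.~Meyer. \emph{Wavelets: Algorithms and Applications}. SIAM, 1993.

\bibitem{Murdoch} B.~H. Murdoch. A theorem on harmonic functions. \emph{J. London Math. Soc.} 39 (1964), 581--588.

\bibitem{SH} J.~L.~C. Sanz and T.~S. Huang. Image representation by sign information. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 11 (1989), 729--738.

\bibitem{YP} A.~L. Yuille and T.~Poggio. Fingerprints theorems for zero crossings. \emph{J. Opt. Soc. Amer. A} 2 (1985), 683--692.

\end{thebibliography}

\end{document}
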